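# The best constant in the Choi–Wang inequality for the Laplacian associated to a density is at most three quarters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^n$ be a closed embedded $\psi$-minimal hypersurface of a manifold with density $e^\psi$ whose Bakry–Émery Ricci curvature is at least $K>0$. The Choi–Wang inequality says that the first eigenvalue of $\Delta_\psi$ on $M$ satisfies $\lambda_1\ge K/2$. The value $\lambda_1=K$ is conjectured for the round sphere and for shrinkers of the mean curvature flow.

We show that, for every $n\geq 2$, the curvature bound alone cannot give more than $\frac34K$, or more than $\frac{3n+1}{4n}K$ if the density is constant. The examples are totally geodesic equators in spheres.

We also prove that these two constants are the exact lower bounds among hypersurfaces orthogonal to a Killing field. The two conjectures remain open.

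## 1. Introduction

Reilly's inequality [Re] bounds from above the first eigenvalue of a closed submanifold of Euclidean space. Domingo-Juan, Miquel and Zhu [DMZ] showed that equality in its version with a density forces the submanifold to be a shrinker, and they conjectured the converse. For embedded hypersurfaces, this is the Gaussian counterpart of Yau's conjecture [Ya] that $\lambda_1=n$ on every closed embedded minimal hypersurface of the unit sphere $S^{n+1}$. Both statements are known under additional hypotheses; see [CS], [TY], [Ch], [DMZ] and [Ma].

For arbitrary hypersurfaces, the known lower bounds come from the argument of Choi and Wang [CW], adapted to densities in [MD], [DX], [CMZ] and [BT]. This argument uses the ambient space only through a lower bound on its Ricci curvature, and it gives half of the conjectured value. The refinements in [DSS] and [Zh] add terms that tend to zero as the curvature of the hypersurface grows.

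It is natural to ask how much of the missing half can be recovered from the Ricci bound. Zhu [Zhu] showed that not all of it can, by deforming the hemisphere. Wang [Wa] proposed that the full value holds for convex boundaries, and Li and Zhao [LZ] recently disproved this. Both constructions are small perturbations of the round metric. To our knowledge, no definite loss has been obtained, and no value has been proposed for the best constant.

This paper contains:

i) examples in which, as the dimension grows, half of the missing half is lost (Theorem 1);

ii) a matching lower bound, which determines the best constant in a class containing these examples (Theorem 2);

iii) the same constant for minimal hypersurfaces of arbitrary shape in manifolds of cohomogeneity one, for a restricted class of functions (Theorem 3).

We first fix the notation. A manifold with density $(\overline M^{n+1},\overline g,e^\psi)$ carries the measure $e^\psi\mu_{\overline g}$, the Laplacian $\overline\Delta_\psi=\overline\Delta+\langle\overline\nabla\psi,\overline\nabla\,\cdot\,\rangle$, and the Bakry–Émery tensor
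$$\overline{\rm Ric}_\psi=\overline{\rm Ric}-\overline\nabla^2\psi .$$
Symbols without a bar refer to a hypersurface $M^n$ with the induced metric and density. Its weighted measure is $\mu_\psi$, and $\lambda_1$ is the first nonzero eigenvalue of $-\Delta_\psi$. The hypersurface is *$\psi$-minimal* if $\vec H_\psi=\vec H-(\overline\nabla\psi)^\perp$ vanishes. For the Gaussian density $\psi=\frac C2|x|^2$ with $C<0$, one has $\overline{\rm Ric}_\psi=-C\,\overline g$, and the $\psi$-minimal hypersurfaces are the shrinkers.

Throughout, $n\ge2$ and $K>0$. To treat two cases together, we write $N=n$ when the density is required to be constant and $N=\infty$ when it is arbitrary. We put
$$c_N=\frac34+\frac1{4N},\qquad\text{that is,}\qquad c_n=\frac{3n+1}{4n},\quad c_\infty=\frac34 .$$

**Theorem 1.** *Let $N\in\{n,\infty\}$ and $\varepsilon>0$. There are a smooth metric and a smooth density on $S^{n+1}$, the density being constant if $N=n$, such that $\overline{\rm Ric}_\psi>K\overline g$ and the equator $M$ satisfies*
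$$\lambda_1<(c_N+\varepsilon)K .$$
*The equator is the fixed set of an isometric reflection preserving $\psi$, so it is totally geodesic and $\psi$-minimal. It is also orthogonal to a nonzero Killing field preserving $\psi$.*

Thus an argument that uses only $\overline{\rm Ric}\ge n$ cannot give more than $\lambda_1\ge\frac{3n+1}4$ in Yau's problem. For $S^3$ this value is $7/4$, against the conjectured $2$. An argument that uses only the lower bound on $\overline{\rm Ric}_\psi$ cannot give more than $-\frac34C$ for shrinkers.

**Remark 1.** Take $N=n$ and $K=n$, and cut along $M$. Multiply the metric of one half by $e^{2\eta u}$, where $u$ vanishes on $M$ and has positive outward derivative. For small $\eta>0$ we obtain a ball with ${\rm Ric}>n$, strictly convex boundary, and the same boundary metric. Hence the best constant in Wang's problem is also at most $\frac{3n+1}4$.

**Theorem 2.** *Let $\overline M$ be closed and connected, with $\overline{\rm Ric}_\psi\ge K\overline g$. Let $M$ be a closed, connected, two-sided embedded hypersurface. Suppose that a Killing field $\xi\not\equiv0$ with $\xi(\psi)=0$ is orthogonal to $M$ at every point of $M$. Then $M$ is totally geodesic and $\psi$-minimal, and*
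$$\lambda_1\ge c_NK .$$
*By Theorem 1, the constant $c_N$ is the best possible.*

The field $\xi$ is allowed to vanish at some points of $M$. The hypersurface need not have any continuous symmetry.

**Theorem 3.** *Let $\overline M$ be closed and connected, with $\overline{\rm Ric}_\psi\ge K\overline g$. Suppose that a compact connected group acts on it by isometries preserving $\psi$, with cohomogeneity one and with two singular orbits of codimension at least two. Then exactly one principal orbit $S$ is $\psi$-minimal. If $M$ is any closed immersed $\psi$-minimal hypersurface, and $f$ is a Lipschitz function on $M$ that vanishes at the points lying in $S$, then*
$$\int_M|\nabla f|^2\,\mu_\psi\ \ge\ c_NK\int_Mf^2\,\mu_\psi .$$

These results neither prove nor disprove the conjectures of [Ya] and [DMZ]. For general embedded hypersurfaces, they place the best constant in the Choi–Wang inequality in the interval $[\frac12,c_N]$. In view of Theorems 2 and 3, we conjecture that it equals $c_N$.

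The proof of Theorem 2 uses Bochner's formula in the dual form familiar from Hörmander's $L^2$ method [Ho] and from the Brascamp–Lieb inequality [BL]. Kolesnikov and Milman [KM] applied this dual form to eigenvalues of boundaries. The gain here comes from applying it to $f/\sqrt{|\xi|}$ instead of $f$. The closing procedure in Proposition 5 is modelled on the gluing and surgery constructions of Perelman [Pe] and of Sha and Yang [SY], but we prove it directly.

## 2. Preliminaries

For a nonconstant function $f$ on a compact connected manifold with density, possibly with boundary, put
$$\mathcal R(f)=\frac{\int|\nabla f|^2\,\mu_\psi}{\min_{c\in\mathbb R}\int(f-c)^2\,\mu_\psi}.$$
On a closed manifold, Rayleigh's principle says that $\lambda_1=\inf\mathcal R$.

On a closed $\overline M$, the integrated Bochner formula is
$$\int_{\overline M}(\overline\Delta_\psi v)^2\,\overline\mu_\psi=\int_{\overline M}\Big(|\overline\nabla^2v|^2+\overline{\rm Ric}_\psi(\overline\nabla v,\overline\nabla v)\Big)\overline\mu_\psi .\tag{1}$$
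If $M$ is $\psi$-minimal with unit normal $\nu$, and $X$ is a vector field on $\overline M$, then
$${\rm div}_\psi X^\top=\overline{\rm div}_\psi X-\langle\overline\nabla_\nu X,\nu\rangle .\tag{2}$$

**Definition.** Let $M_0^n$ be compact and connected, with nonempty boundary. Collapse each circle of $M_0\times S^1$ lying over $\partial M_0$ to a point. Give the resulting closed manifold the smooth structure in which a collar coordinate and the angle $\theta\in\mathbb R/2\pi\mathbb Z$ are polar coordinates. We call it a *manifold of revolution* when it carries a smooth density independent of $\theta$ and a smooth metric of the form
$$\overline g=g+\phi^2d\theta^2 ,$$
where $g$ is a metric on $M_0$ and $\phi>0$ in the interior of $M_0$. Its *meridian* is $M=\{\theta=0\}\cup\{\theta=\pi\}$.

The meridian is the double of $M_0$. It is the fixed set of $\theta\mapsto-\theta$, and it is orthogonal to the Killing field $\partial_\theta$. If $M_0$ is a ball, then the manifold of revolution is $\partial(M_0\times D^2)\cong S^{n+1}$ and the meridian is an equator.

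Let $\nu=\phi^{-1}\partial_\theta$, let $X$ be tangent to $M_0$, and let $v$ be independent of $\theta$. The formulas for a warped product give
$$\overline\nabla^2v(X,X)=\nabla^2v(X,X),\qquad \overline\nabla^2v(\nu,\nu)=\frac{\langle\nabla\phi,\nabla v\rangle}{\phi},\tag{3}$$
$$\overline{\rm Ric}_\psi(X,X)={\rm Ric}_\psi(X,X)-\frac{\nabla^2\phi(X,X)}{\phi},\qquad \overline{\rm Ric}_\psi(\nu,\nu)=-\frac{\Delta_\psi\phi}{\phi}.\tag{4}$$
The mixed components of both tensors vanish. Thus $\overline{\rm Ric}_\psi>K\overline g$ is equivalent, where $\phi>0$, to
$$\nabla^2\phi<\phi\,({\rm Ric}_\psi-Kg),\qquad \Delta_\psi\phi<-K\phi .\tag{5}$$
We call a positive function *$K$-admissible* if it satisfies (5). These inequalities are linear in $\phi$, which allows us to take smoothed minima.

Fix a smooth concave function $h$ on $(0,\infty)$ with $h(q)=q$ for $q\le\frac12$ and $h(q)=1$ for $q\ge2$. A mollification of $\min\{q,1\}$ will do.

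**Lemma 4.** *If $\phi_0$ and $\phi_1$ are $K$-admissible, then so is $\widetilde\phi=\phi_0\,h(\phi_1/\phi_0)$.*

**Proof.** Put $q=\phi_1/\phi_0$, $m_0=h(q)-qh'(q)$ and $m_1=h'(q)$. By concavity, $m_0,m_1\ge0$. Direct computation gives
$$\widetilde\phi=m_0\phi_0+m_1\phi_1,\qquad \nabla\widetilde\phi=m_0\nabla\phi_0+m_1\nabla\phi_1,$$
$$\nabla^2\widetilde\phi=m_0\nabla^2\phi_0+m_1\nabla^2\phi_1+\phi_0\,h''(q)\,dq\otimes dq .$$
The last term is nonpositive, and $m_0,m_1$ do not both vanish. So (5) holds for $\widetilde\phi$. ∎

## 3. Proof of Theorem 1

We first reduce the problem to finding an admissible function on a manifold with convex boundary.

**Proposition 5.** *Let $(M_0,g,e^\psi)$ be compact and connected, with nonempty strictly convex boundary. Let $\phi$ be smooth, positive and $K$-admissible on all of $M_0$. Let $f$ be a nonconstant smooth function on $M_0$, and let $\varepsilon>0$.*

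*Then there is a manifold of revolution, generated by a manifold diffeomorphic to $M_0$, such that $\overline{\rm Ric}_\psi>K\overline g$ and its meridian satisfies $\lambda_1<\mathcal R(f)+\varepsilon$. If $\psi$ is constant, then so is the new density.*

**Proof.** Near the boundary write $g=dr^2+g_r$, where $r$ is the distance to $\partial M_0$. Put $B=-\frac12\partial_rg_r$. Strict convexity means that $B\ge b_0\,g_r$ on some collar, with $b_0>0$.

*The modified collar.* Let $A=4\max\phi$, and fix $\eta\in(0,\frac12)$ such that $A\sin2\eta<\frac12\min\phi$. Fix a smooth even convex function $\chi_0$ with
$$\chi_0(0)=0,\qquad \chi_0''(0)>0,\qquad \chi_0'=1\ \text{ on }[\eta,\infty).$$
For large $j$, put $\chi(t)=\chi_0(jt)/j$. Replace the collar $\{r\le\chi(1/j)\}$ by $[0,1/j]\times\partial M_0$, with the metric
$$\widetilde g=dt^2+g_{\chi(t)} .$$
Transfer $\psi$, $\phi$ and $f$ to the new collar by the substitution $r=\chi(t)$, keeping their names. This substitution is an isometry for $t\ge\eta/j$. We therefore obtain a smooth manifold with density, diffeomorphic to $M_0$. Below, $C_1$ denotes constants independent of $j$.

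The level sets of $t$ have second fundamental form $\chi'B$, whose $t$-derivative is $\chi''B+\chi'^2\partial_rB$. Since $0\le\chi'\le1$, the Gauss, Codazzi and Riccati equations give
$$\widetilde{\rm Ric}=\chi''\big(B+({\rm tr}\,B)\,dt^2\big)+O(1),\qquad \widetilde\nabla^2\psi=\chi''\,\partial_r\psi\;dt^2+O(1).$$
As $0\le\chi''\le C_1j$ and $B>0$, it follows that
$$\widetilde{\rm Ric}_\psi\ \ge\ -C_1j\,dt^2-C_1\,g_{\chi(t)} .\tag{6}$$

*The function near the boundary.* On $0<t\le1/j$ consider $\phi_1=A\sin jt$, and put $\sigma=\chi_0'(jt)\cot jt$. Because $\chi_0''(0)>0$, the function $\sigma$ lies between two positive constants independent of $j$. Using $\widetilde\nabla^2t=-\chi'B$, we find
$$-\frac{\widetilde\nabla^2\phi_1}{\phi_1}=j^2dt^2+j\sigma B,\qquad -\frac{\widetilde\Delta_\psi\phi_1}{\phi_1}=j^2+j\sigma\,({\rm tr}\,B-\partial_r\psi)\ \ge\ j^2-C_1j .$$
Together with (6), this shows that $\phi_1$ is $(K+1)$-admissible on the whole new collar when $j$ is large.

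*Joining the two functions.* Define $\widetilde\phi=\phi\,h(\phi_1/\phi)$ on the new collar and $\widetilde\phi=\phi$ elsewhere.

- For $jt\le2\eta$ we have $\phi_1/\phi<\frac12$, so $\widetilde\phi=\phi_1$.
- For $jt$ near $1$ we have $\phi_1/\phi>2$, so $\widetilde\phi=\phi$. Hence $\widetilde\phi$ is smooth.
- For $\eta\le jt\le1$ the metric and the density are the original ones, so both $\phi$ and $\phi_1$ are $K$-admissible, and Lemma 4 applies.

Thus $\widetilde\phi$ is $K$-admissible in the interior.

*The manifold of revolution.* Take $\overline g=\widetilde g+(Aj)^{-2}\widetilde\phi^{\,2}d\theta^2$. Near $t=0$ this is
$$dt^2+\frac{\sin^2jt}{j^2}\,d\theta^2+g_{\chi(t)} .$$
The family $g_{\chi(t)}$ and the function $\psi$ are smooth and even in $t$, so they are smooth functions of $t^2$. The metric and the density therefore extend smoothly across the axis $t=0$. By (4), $\overline{\rm Ric}_\psi>K\overline g$ off the axis. On the axis, $\overline{\rm Ric}_\psi\ge(K+1)\overline g$ by continuity.

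Finally, extend $f$ evenly to the meridian. On the new collar, $f$ and its gradient are bounded independently of $j$. The old and the new collar both have volume $O(1/j)$. Hence the quotient $\mathcal R$ of the extension converges to $\mathcal R(f)$ as $j\to\infty$, and Rayleigh's principle finishes the proof. ∎

We now construct $M_0$ as a thin tube around a geodesic.

**Step 1. The profile along the geodesic.** Put
$$\omega^2=\frac{N+3}{4N}K,\qquad \alpha=\frac{2(N+1)}{N+3},\qquad \gamma=\frac{2(N-1)}{N+3}.$$
For $N=\infty$ this means $\omega^2=K/4$ and $\alpha=\gamma=2$. On the interval $|s|<\pi/(2\omega)$ define
$$a=\cos^\alpha\omega s,\qquad w=\cos^\gamma\omega s,\qquad f=\sin\omega s,$$
and
$$(b,e^\psi)=\big(w^{1/(n-1)},\,1\big)\ \text{ if }N=n,\qquad (b,e^\psi)=(1,\,w)\ \text{ if }N=\infty .$$
In both cases $b^{n-1}e^\psi=w$. A direct computation gives
$$-\frac{a''}a-(n-1)\frac{b''}b-\psi''=\omega^2\left[\alpha+\gamma+\Big(\alpha+\gamma-\alpha^2-\frac{\gamma^2}{N-1}\Big)\tan^2\omega s\right].$$
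The exponents satisfy
$$\alpha+\gamma=\alpha^2+\frac{\gamma^2}{N-1}=\frac{4N}{N+3}.$$
Therefore
$$-\frac{a''}a-(n-1)\frac{b''}b-\psi''=K .\tag{7}$$

On the other hand, $(wf')'=-(1+\gamma)\,\omega^2wf$ and $(1+\gamma)\,\omega^2=c_NK$. Since $wff'$ vanishes at both ends of the interval, $\int f'^2w\,ds=c_NK\int f^2w\,ds$. Given $\varepsilon'>0$, we may thus fix $L<\pi/(2\omega)$ such that
$$\int_{-L}^Lf'^2w\,ds<(c_N+\varepsilon')K\int_{-L}^Lf^2w\,ds .\tag{8}$$

**Step 2. An admissible function near the geodesic.** For $y\in\mathbb R^{n-1}$ and a constant $\Lambda>0$, consider
$$g=ds^2+b(s)^2|dy|^2,\qquad \psi=\psi(s),\qquad \phi=a(s)\,(1-\Lambda|y|^2).$$
Along $y=0$, the tensor ${\rm Ric}_\psi-\nabla^2\phi/\phi$ is diagonal. Its entry in the direction $\partial_s$ is the left-hand side of (7), so it equals $K$. Its entries in the unit $y$-directions equal $2\Lambda/b^2$ plus a function independent of $\Lambda$. Likewise, along $y=0$, the function $-\Delta_\psi\phi/\phi$ equals $2(n-1)\Lambda/b^2$ plus a function independent of $\Lambda$.

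Fix $\Lambda$ so large that all these quantities are at least $K$ for $|s|\le L$. Let $0<K'<K$. By continuity there is $\delta_0>0$ such that $\phi$ is positive and $K'$-admissible on
$$\{|s|\le L,\ |y|\le\delta_0\}.$$

**Step 3. A strictly convex tube.** For $0<\delta\le\delta_0$ introduce the coordinates
$$z=\int_0^sb^{-2},\qquad Y=y/\delta .$$
In them $g=b^4dz^2+\delta^2b^2|dY|^2$. Write $\dot b=db/dz$. The nonzero Christoffel symbols are
$$\Gamma^z_{zz}=\frac{2\dot b}b,\qquad \Gamma^{Y_i}_{zY_i}=\Gamma^{Y_i}_{Y_iz}=\frac{\dot b}b,\qquad \Gamma^z_{Y_iY_i}=-\delta^2\frac{\dot b}{b^3}.$$
So for any function $\Phi$ and any vector $V=(V_z,V_Y)$,
$$\nabla^2\Phi(V,V)=\partial^2\Phi(V,V)-\frac{2\dot b}b\,V_z\,d\Phi(V)+\delta^2\frac{\dot b}{b^3}\,\Phi_z\,|V_Y|^2,\tag{9}$$
where $\partial^2\Phi$ is the matrix of second derivatives in $(z,Y)$.

For $k>0$ take
$$\Phi=|Y|^2+\frac{\cosh kz}{\cosh kz(L)},\qquad M_0=\{\Phi\le1\}.$$
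In the coordinates $(z,Y)$, the set $M_0$ is a smooth convex body independent of $\delta$, and $\partial^2\Phi$ is positive definite. The middle term of (9) vanishes on vectors tangent to $\partial M_0$. Hence, for fixed $k$ and small $\delta$, the boundary of $M_0$ is strictly convex for $g$. Moreover, $M_0$ is a ball contained in the region of Step 2.

The function $f=\sin\omega s$ has mean zero on $M_0$ by symmetry. Put $\varrho_k^2=1-\cosh kz/\cosh kz(L)$. Then
$$\mathcal R(f)=\frac{\int_{-L}^Lf'^2\,w\,\varrho_k^{\,n-1}\,ds}{\int_{-L}^Lf^2\,w\,\varrho_k^{\,n-1}\,ds},$$
which does not depend on $\delta$. As $k\to\infty$, $\varrho_k\to1$ boundedly on $(-L,L)$. By (8), we can fix $k$ such that $\mathcal R(f)<(c_N+\varepsilon')K$. We then fix $\delta$ small enough for $\partial M_0$ to be strictly convex.

**Step 4. Conclusion.** Apply Proposition 5 with $K'$ in place of $K$. We obtain a manifold of revolution diffeomorphic to $S^{n+1}$, with $\overline{\rm Ric}_\psi>K'\overline g$, whose meridian satisfies $\lambda_1<(c_N+2\varepsilon')K$.

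Multiply the metric by $K'/K$. Then $\overline{\rm Ric}_\psi>K\overline g$ and
$$\lambda_1<(c_N+2\varepsilon')\,K^2/K' .$$
Taking $\varepsilon'$ small and $K'$ close to $K$ proves Theorem 1. ∎

## 4. Proof of Theorem 2

**Lemma 6.** *Under the hypotheses of Theorem 2, $M$ is totally geodesic and $\psi$-minimal. It is the meridian of a manifold of revolution that is locally isometric to $\overline M$, with the same density.*

**Proof.** Write $\xi=\phi\nu$ along $M$. For $X$ tangent to $M$,
$$\overline\nabla_X\xi=X(\phi)\,\nu+\phi\,\overline\nabla_X\nu .$$
Since $\overline\nabla\xi$ is skew-symmetric, we obtain $\phi\,\overline\nabla_X\nu=0$ and $\overline\nabla_\nu\xi=-\nabla\phi$. If $\phi$ and $\nabla\phi$ vanished at the same point, then $\xi$ and $\overline\nabla\xi$ would vanish there, and $\xi$ would be identically zero. So $\Gamma=\{\phi=0\}$ is a smooth hypersurface of $M$, or is empty. Its complement is dense, so $M$ is totally geodesic and $\nu(\psi)=0$. In particular $M$ is $\psi$-minimal.

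Where $\phi\ne0$, the flow of $\xi$ puts the metric locally in the form $g+\phi^2d\theta^2$. By (4) and continuity,
$$\Delta_\psi\phi=-\overline{\rm Ric}_\psi(\nu,\nu)\,\phi\quad\text{on }M.\tag{10}$$
Integrating (10) shows that $\phi$ changes sign. Thus $\Gamma\ne\emptyset$.

At $p\in\Gamma$, the endomorphism $\overline\nabla\xi$ vanishes on $T_p\Gamma$ and generates the rotation, with speed $|\nabla\phi(p)|$, of the plane spanned by $\nabla\phi$ and $\nu$. An isometry is determined by its value and its differential at one point. Hence the flow of $\xi$ has least period $2\pi/|\nabla\phi(p)|$. This number is therefore independent of $p$, and we scale $\xi$ so that it equals $2\pi$.

Let $\iota$ be the flow at time $\pi$. It fixes $\Gamma$ pointwise and acts as $-1$ on the normal planes of $\Gamma$. It preserves $M=\exp_p(T_pM)$ and reverses $\nu$, so $\phi\circ\iota=-\phi$. Let $M_0$ be the closure of a component of $\{\phi>0\}$. The set $M_0\cup\iota M_0$ is open and closed in $M$, so it equals $M$.

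The flow defines a map $M_0\times S^1\to\overline M$ that collapses the circles over $\partial M_0$. It is a local diffeomorphism over the interior of $M_0$. Near $\partial M_0$ it is the normal exponential map of $\partial M_0$ in polar coordinates. So it induces a local diffeomorphism on the collapsed space. Pulling back the metric and the density gives the required manifold of revolution. ∎

From now on we replace $\overline M$ by this manifold of revolution. The main estimate is the following.

**Lemma 7.** *Every nonconstant smooth function $f$ on $M_0$ satisfies $\mathcal R(f)\ge c_NK$.*

**Proof.** All integrals are over $M_0$, with respect to $\mu_\psi$. The integral over $\overline M$ of a function $u$ independent of $\theta$ is $2\pi\int u\phi$.

Subtracting a constant from $f$, we may assume that $\int f\sqrt\phi=0$. Then
$$F=f/\sqrt\phi$$
is a function in $L^2(\overline M)$ that is independent of $\theta$ and has mean zero. Moreover $\int F^2\phi=\int f^2$.

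Let $v$ be a smooth function on $\overline M$ independent of $\theta$. Put
$$P=\overline\Delta_\psi v,\qquad Q=\Delta_\psi v,\qquad \beta=1+\frac1N .$$
By (3), $P-Q=\langle\nabla\phi,\nabla v\rangle/\phi$, and
$$|\overline\nabla^2v|^2=(P-Q)^2+|\nabla^2v|^2\ge(P-Q)^2+\frac{Q^2}{N}.$$
For $N=n$ the last step is the trace inequality, and for $N=\infty$ it is trivial. So (1) yields
$$K\int|\nabla v|^2\phi\ \le\ \int(2PQ-\beta Q^2)\,\phi .\tag{11}$$

Next, ${\rm div}_\psi(\sqrt\phi\,\nabla v)=\frac12\sqrt\phi\,(P+Q)$. The field $\sqrt\phi\,\nabla v$ vanishes on $\partial M_0$, so integration by parts gives
$$-2\int\sqrt\phi\,\langle\nabla f,\nabla v\rangle=\int F\,(P+Q)\,\phi .\tag{12}$$

Put $\tau=(1+\beta)/2$. Expand $\int|\nabla f+\tau K\sqrt\phi\,\nabla v|^2\ge0$ and use (11) and (12):
$$\frac1K\int|\nabla f|^2\ \ge\ \int\Big(\tau FP-\tau Q\,(2\tau P-F)+\beta\tau^2Q^2\Big)\phi .$$
Minimizing the integrand over $Q$ at each point, we get
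$$\frac1K\int|\nabla f|^2\ \ge\ \int\Big(\tau FP-\frac{(2\tau P-F)^2}{4\beta}\Big)\phi .\tag{13}$$

Every smooth function $P$ on $\overline M$ that has mean zero and is independent of $\theta$ equals $\overline\Delta_\psi v$ for some smooth $v$ independent of $\theta$. We may therefore let $P\to F$ in $L^2(\overline M)$ in (13). Since $2\tau-1=\beta$, the result is
$$\frac1K\int|\nabla f|^2\ \ge\ \Big(\frac{1+\beta}2-\frac\beta4\Big)\int F^2\phi=c_N\int f^2 .$$
As $\int f^2\ge\min_c\int(f-c)^2$, the lemma follows. ∎

To finish the proof of Theorem 2, note that $\Delta_\psi$ commutes with the reflection $\iota$ of $M$. So there is a first eigenfunction $f$ that is either even or odd.

If $f$ is even, it has mean zero on $M_0$, and Lemma 7 gives $\lambda_1=\mathcal R(f|_{M_0})\ge c_NK$.

If $f$ is odd, it vanishes on $\partial M_0$. Then $\lambda_1$ is at least the first Dirichlet eigenvalue $\lambda^D$ of $M_0$. Let $u>0$ be the corresponding eigenfunction. Both $u$ and $\phi$ vanish on $\partial M_0$, so (10) gives
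$$\lambda^D\int_{M_0}u\phi\,\mu_\psi=-\int_{M_0}u\,\Delta_\psi\phi\;\mu_\psi\ \ge\ K\int_{M_0}u\phi\,\mu_\psi .$$
Hence $\lambda_1\ge K\ge c_NK$. ∎

## 5. Proof of Theorem 3

Let $s$ be an arc-length parameter on the orbit space, regarded as a function on $\overline M$. On the principal orbits put
$$A=-\overline\nabla^2s,\qquad H=-\overline\Delta_\psi s .$$
The function $H$ depends only on $s$. The pointwise Bochner formula for $s$ gives
$$H'=|A|^2+\overline{\rm Ric}_\psi(\overline\nabla s,\overline\nabla s)\ \ge\ |A|^2+K .\tag{14}$$
At distance $r$ from a singular orbit of codimension $k+1\ge2$, we have $|H|\sim k/r$, $|A|=O(1/r)$ and $H'=O(1/r^2)$. Thus $H$ increases from $-\infty$ to $+\infty$, and it vanishes on exactly one orbit $S$.

On $\overline M\setminus S$ consider the vector field
$$X=\frac KH\,\overline\nabla s ,$$
extended by zero on the singular orbits. The estimates above show that $X$ is locally Lipschitz. The points of $M$ lying on the singular orbits form a set of measure zero.

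At any other point of $M$ outside $S$, write $\nu=\cos\vartheta\;\overline\nabla s+\sin\vartheta\;e$, where $e$ is a unit vector tangent to the orbit. Put $\kappa=A(e,e)$. Then
$$\overline{\rm div}_\psi X=-K-\frac{KH'}{H^2},\qquad |X^\top|^2=\frac{K^2}{H^2}\sin^2\vartheta,$$
$$\langle\overline\nabla_\nu X,\nu\rangle=-\frac{KH'}{H^2}\cos^2\vartheta-\frac{K\kappa}{H}\sin^2\vartheta .$$
By (2),
$${\rm div}_\psi X^\top+|X^\top|^2=-K+\frac{K\sin^2\vartheta}{H^2}\,\big(K-H'+\kappa H\big).\tag{15}$$

We have $|A|^2\ge\kappa^2+(H-\kappa)^2/(N-1)$. For $N=n$ this follows from $H={\rm tr}\,A$, and for $N=\infty$ it is immediate. Put $p=H-\kappa$. Then (14) gives
$$K-H'+\kappa H\ \le\ p\,(H-p)-\frac{p^2}{N-1}\ \le\ \frac{N-1}{4N}\,H^2 .$$
Substituting in (15), we obtain
$${\rm div}_\psi X^\top+|X^\top|^2\le-c_NK\qquad\text{almost everywhere on }M\setminus S .$$

If $f$ vanishes near the points of $M$ lying in $S$, integration by parts gives
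$$0\le\int_M|\nabla f-fX^\top|^2\mu_\psi=\int_M\Big(|\nabla f|^2+f^2\big({\rm div}_\psi X^\top+|X^\top|^2\big)\Big)\mu_\psi ,$$
which implies the stated inequality. In general, apply this to $\max\{|f|-\epsilon,0\}$ and let $\epsilon\to0$. ∎

**Remark 2.** If $f$ is the restriction to $M$ of an invariant function, we may apply Theorem 3 to $f-f|_S$. This gives $\mathcal R(f)\ge c_NK$ whenever $M$ is connected and $f$ is nonconstant on it.
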